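# Ladder Symmetry and Love Numbers for Static Black Holes without Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static scalar Love numbers of a Reissner-Nordström black hole vanish because of a ladder symmetry. Existing classifications of black holes with this property assume that the wave equation separates. We remove this assumption for static black holes. We prove that a real-analytic static black hole, with a non-degenerate horizon and an analytic conformal infinity, has vanishing scalar Love numbers if and only if it is spatially conformal to Reissner-Nordström, in the sense of Eq. (1) below. We assume no spatial symmetry, field equation, energy condition or topology, and the ladder symmetry emerges as a consequence. Moreover, if the exterior has the usual topology, every other black hole in this class responds at infinitely many multipole orders.

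## I. Introduction

When a quantity that could take any value turns out to be zero, one looks for a symmetry. The tidal Love numbers (TLNs) of black holes (BHs) are a well-known example. They measure the multipole moments induced by a static external field, and they vanish for the BHs of four-dimensional general relativity [1–3]. Hui et al. [4] traced this to a *ladder symmetry*, whose operators generate all horizon-regular multipoles from the constant solution.

It is natural to ask which other geometries behave in this way. Sharma, Ghosh and Sarkar [5] classified the static spherical metrics, and the separable Konoplya-Rezzolla-Zhidenko metrics, whose static scalar perturbations admit ladder operators of a prescribed form. Sharma, Roy and Sarkar [6] deformed these metrics by finitely many inverse powers of the radius, and found non-zero TLNs at first order in the deformation. The logarithmic running of TLNs on spherical backgrounds was analysed in Ref. [7], and a general criterion for a radial equation to possess a ladder was given in Ref. [8].

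All these works start from a separated radial equation. Here we ask: *Which static BHs have vanishing Love numbers, if no spatial symmetry is assumed?* Under the regularity conditions of Sec. III A, we show that they are exactly those with metric

$$
ds^2=-\frac{\Delta_b(r)}{h}\,dt^2+\frac{h}{\Delta_b(r)}\,dr^2+h\,d\Omega_{(2)}^2,\qquad \Delta_b=r^2-c_2r+c_3, \tag{1}
$$

where $c_2^2>4c_3$ and $h$ may depend on all three spatial coordinates. For $h=h(r)$ this is the family of Ref. [5]. Thus separability and the ladder, which were hypotheses there, become conclusions. The result resembles Israel's uniqueness theorem [9], with the absence of tidal response taking the place of the field equations.

The proof passes through Einstein-Weyl geometry, which Goodenbour and Mason [10] recently used to explain the stationary symmetries of Schwarzschild and Kerr perturbations. A further hint comes from Atiyah's logarithm-free Green functions on self-dual four-manifolds [11], whose symmetry quotients are Einstein-Weyl [12]. We need an implication in the opposite direction. We show that vanishing TLNs remove a logarithm from the Green function at the horizon, and that this forces the Einstein-Weyl equation.

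## II. Review of Ladder Symmetry and Love Numbers in the Spherical Case

On a static spacetime

$$
ds^2=-N^2dt^2+\bar g,\qquad \gamma\equiv N^2\bar g, \tag{2}
$$

a static massless scalar obeys $\nabla_\gamma^2\Phi=0$. Write $\gamma=w^4g$, and call the choice of $g$ a gauge. Then $\psi=w\Phi$ satisfies

$$
L\psi\equiv\Big(\nabla^2-\frac R8-\frac\sigma2\Big)\psi=0,\qquad \sigma\equiv-\tfrac14w^4R_\gamma , \tag{3}
$$

where $\nabla$ and the scalar curvature $R$ refer to $g$. Under $g\to e^{2\phi}g$ we have $\sigma\to e^{-2\phi}\sigma$.

For the metric (1), $\gamma=dr^2+\Delta_b\,d\Omega_{(2)}^2$ does not involve $h$. The equation therefore separates, with radial operator $H_\ell=-\Delta_b[\partial_r\Delta_b\partial_r-\ell(\ell+1)]$. The ladder operators

$$
D_\ell^+=-\Delta_b\partial_r-\tfrac{\ell+1}{2}\Delta_b',\qquad D_\ell^-=\Delta_b\partial_r-\tfrac{\ell}{2}\Delta_b' \tag{4}
$$

obey $H_{\ell\pm1}D^\pm_\ell=D^\pm_\ell H_\ell$ [4, 5].

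Behind this ladder lies hyperbolic space [4]. Put $r=c_2/2+c\coth\eta$, with $c^2=c_2^2/4-c_3$. Then

$$
\gamma=\frac{c^2}{\sinh^4\eta}\big(d\eta^2+\sinh^2\eta\,d\Omega_{(2)}^2\big). \tag{5}
$$

In the hyperbolic gauge, $\sigma=-1/2$ and $L=\nabla^2+1$. The minimal positive Green function is $G_0=1/(4\pi\sinh d)$, where $d$ is the distance. Spatial infinity is the ordinary point $\eta=0$.

Now take any asymptotically flat spherical metric whose functions are analytic in $1/r$ at infinity. Choose $g$ flat, with $|x|$ the inverse isotropic radius, so that $L=\nabla^2-\sum_{n\ge0}U_n|x|^n$. The tidal solution $|x|^{-\ell-1}\sum_j a_j|x|^j$ obeys

$$
j(j-2\ell-1)a_j=\sum_nU_na_{j-2-n}.
$$

If $n=2\ell-1$ is the lowest odd index with $U_n\neq0$, this recursion fails at $j=2\ell+1$. A logarithm then appears, and the TLN runs. Hence, if no TLN runs, $L$ is analytic at $x=0$, and the horizon-regular solution is

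$$
\psi_\ell=|x|^{-\ell-1}(1+\cdots)+k_\ell\,|x|^{\ell}(1+\cdots), \tag{6}
$$

where the dots are series in $|x|^2$. The two terms have opposite parity, so the Love number $k_\ell$ is unambiguous. It agrees with the value defined by analytic continuation in $\ell$.

## III. Generalization for Static BH without Symmetry

### A. Assumptions and Love tensors

We consider a metric (2) with $N>0$ and $\bar g$ real-analytic on a connected three-manifold $\Sigma$, subject to two conditions.

**(H)** $\Sigma$ has a non-empty compact boundary $H$, the horizon, which may be disconnected. In Gaussian coordinates near $H$, $\bar g=dz^2+q_{AB}\,dy^Ady^B$. The functions $q_{AB}$ and $N/z$ are analytic in $(z^2,y)$. At $z=0$, $N/z$ equals a constant $\kappa>0$ on each component.

**(I)** Adding one point $i$, spatial infinity, makes $\Sigma\cup H$ compact. There are analytic coordinates $x^a$ centred at $i$, and a function $\Omega$ analytic for $x\ne0$ with $\Omega/|x|^2\to1$, such that $\Omega^2\gamma$ and $\Omega^{-2}R_\gamma$ extend analytically to $i$. We normalize $\Omega^2\gamma_{ab}=\delta_{ab}$ at $i$.

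Condition (H) describes a regular bifurcate Killing horizon. Condition (I) is an analytic version of the compactification that Geroch used to define multipole moments [13]. By Sec. II, it holds in the spherical case whenever no TLN runs. It makes the conformal metric and $\sigma$ analytic on $M=\Sigma\cup\{i\}$.

Near $H$, the Euclidean metric $\bar g+\kappa^{-2}N^2d\tau^2$, with $\tau$ of period $2\pi$, is analytic in $y$ and $Z=z(\cos\tau,\sin\tau)$. Static fields $\Phi$ are $\tau$-independent harmonic functions of this metric. Bounded ones extend analytically to $Z=0$, and we call them regular. By the maximum principle, a regular solution on $\Sigma$ that decays at infinity is zero.

Let $G(x,x')$ be the minimal positive Green function of $-L$ on $M$. It exists because $w$ is a positive solution with a pole at $i$. The field of a static point charge, $G/[w(x)w(x')]$, is regular on $H$. Since $G(\cdot,i)/w$ is regular and has a non-zero limit at infinity, it is constant:

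$$
w\propto G(\cdot,i). \tag{7}
$$

In any analytic gauge, Hadamard's construction [14] gives, near the diagonal,

$$
G(x,x')=\frac{A(x,x')}{d(x,x')}+W(x,x'), \tag{8}
$$

with $A$ and $W$ analytic. The split is unique, since $d$ is not a ratio of analytic functions. It follows that $W$ is symmetric and solves (3) in each variable. The squared distances of two gauges vanish on the same complex null cones, and differ by a non-zero analytic factor. So $W$ simply rescales under a change of gauge.

Let $\partial_I$ be a symmetric trace-free derivative of order $\ell$, and $\partial_J$ one of order $\ell'$. The solution $w^{-1}\partial'_IG(x,i)$ is regular on $H$ and grows as $|x|^{-\ell}$, so it describes an applied $\ell$-pole tide. Its part coming from $A/d$ is fixed by the geometry near infinity. Its part coming from $W$ decays, and is the response. The induced moments are, up to normalization, the *Love tensors*

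$$
\lambda_{JI}=\partial_J\partial'_IW(i,i). \tag{9}
$$

In spherical symmetry the two parts are the two terms of (6), and $\lambda_{JI}$ is diagonal and proportional to $k_\ell$. For the related use of Green functions in self-force and tidal problems, see Refs. [15, 16].

The lowest Taylor term of a non-zero solution of (3) is a harmonic polynomial. Hence a solution whose trace-free derivatives all vanish at $i$ is zero. Applying this to each variable, all $\lambda_{JI}$ vanish if and only if $W=0$ near $(i,i)$. By analyticity, this holds if and only if $W=0$ near the whole diagonal of $M$. In particular, Eq. (5) and the form of $G_0$ show that the metrics (1) have vanishing Love tensors.

To prove the converse, we assume from now on one of the following:

- **(a)** All Love tensors vanish.
- **(b)** $\Sigma$ is simply connected, $H$ is connected, and $\lambda_{JI}=0$ for all sufficiently large $\ell$.

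### B. The Green function at the horizon

Work in the gauge $g=\gamma$ near a point of $H$. The Euclidean four-metric has Hadamard's fundamental solution $U/\Gamma+V\ln\Gamma$. Here $\Gamma$ is the squared distance, $U$ and $V$ are analytic and invariant under isometries, and $U\neq0$ [14].

Subtract from $G$ the integral of this solution over $\tau$, divided by $\kappa$. The difference is harmonic in $(Z,y)$ on a small ball, and its boundary values are analytic in $(Z',y')$. It is therefore jointly analytic. By rotation and reflection symmetry, it is an analytic function of $\mathbf x=(z^2,z'^2,y,y')$.

The functions $\Gamma,U,V$ are analytic in $\mathbf x$ and $Z\cdot Z'=p\cos\tau$, where $p=zz'$. The derivative of $\Gamma$ with respect to $Z\cdot Z'$ is $-2$ at the origin. By the Weierstrass preparation theorem, $\Gamma$ equals $c_0(\mathbf x)-p\cos\tau$ times a positive analytic function. Weierstrass division then brings the fundamental solution to the form

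$$
\frac{\alpha(\mathbf x)}{c_0-p\cos\tau}+V\ln(c_0-p\cos\tau)+\text{analytic},\qquad\alpha\ne0 .
$$

Put $\rho=\sqrt{c_0^2-p^2}$. The $\tau$-average of the first term is $\alpha/\rho$. For the second term we use

$$
\ln(c_0-p\cos\tau)=\ln\frac{c_0+\rho}{2}-2\sum_{j\ge1}\frac{(c_0-\rho)^j}{j\,p^j}\cos j\tau .
$$

The average of $V\cos j\tau$ is $p^jV_j(\mathbf x)$, where $V_j$ is analytic and $|V_j|\le C^{j+1}$ by Cauchy's estimates. So the series $\sum_j V_j(c_0-\rho)^j/j$ is analytic in $(\mathbf x,\rho)$. Absorbing constants, we obtain

$$
G=\frac{\alpha(\mathbf x)}{\rho}+v(\mathbf x)\ln(c_0+\rho)+b(\mathbf x,\rho), \tag{10}
$$

with $\alpha,v,b$ analytic.

The slice $\tau=0$ is totally geodesic. Hence, near a diagonal point with $z>0$, $\rho^2=(c_0-p)(c_0+p)$ is $d^2$ times a positive analytic function. So $W$ is the part of (10) that is even in $\rho$:

$$
W=v(\mathbf x)\ln(zz')+b_0(\mathbf x), \tag{11}
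$$

with $b_0$ analytic. In case (a), $W=0$, and so $v=0$.

In case (b), the functions $W(\cdot,x')$ near $i$ have vanishing trace-free derivatives above a fixed order. They therefore span a finite-dimensional space $E$ of solutions. The rank of an analytic kernel is preserved by continuation, because it is determined by the vanishing of the determinants $\det W(x_j,x'_k)$. So $E$ continues along the diagonal. As $M$ is simply connected, the elements of $E$ are global solutions, and they decay at infinity.

By (11), each element of $E$ has the form $\Phi_1\ln z+\Phi_2$ near $H$, with $\Phi_1,\Phi_2$ analytic. Write $W$ as a finite sum of products of elements of $E$, and compare the coefficients of $\ln z'$ in (11). This shows that $v(\cdot,x')\in E$. For this element, $\Phi_1=0$ near one point of $H$, and hence along all of the connected horizon. It is thus regular and decaying, so again $v=0$.

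Setting $z'=0$ in (10), we find in both cases that a charge at a horizon point $y$ produces a field with no logarithm:

$$
G(x,y)=\frac{B(x,y)}{\bar d^{\,2}(x,y)},\qquad B(y,y)\neq0 . \tag{12}
$$

Here $B$ is analytic and $\bar d$ is the distance of $\bar g$.

### C. Null cones and the Einstein-Weyl equation

Pass to the gauge $g=\bar g$, and extend everything holomorphically near a point of $H$. For every complex horizon point $y$, the function $\psi=\sqrt N B/\bar d^{\,2}$ solves (3) and has a simple pole on the null cone $C_y$ of $y$.

We use the Schouten tensor $P=\mathrm{Ric}-Rg/4$, in terms of which

$$
\begin{aligned}g(R(X,Y)Z,V)={}&P(Y,Z)g(X,V)+P(X,V)g(Y,Z)\\&-P(X,Z)g(Y,V)-P(Y,V)g(X,Z).\end{aligned} \tag{13}
$$

Take a point $x$ with small $z\ne0$, and a null vector $k$ with $|k(z)|>|k|/2$. The geodesic with tangent $k$ leaves a horizon point $y$ and reaches $x$ after an affine time $s=z/k(z)+O(z^2)$. Let $\theta(x,k)$ be the expansion of $C_y$ at $x$. It is homogeneous of degree one in $k$. We shall show that it is linear in $k$.

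Complete $k$ to a frame $(k,e,n)$ with $e\cdot e=1$, $k\cdot n=-1$ and all other products zero. For a function of the frame, let $\mathcal D_k,\mathcal D_e,\mathcal D_n$ be its derivatives under parallel transport. Let $\partial$ be its derivative under the null rotation $\partial k=e$, $\partial e=n$, $\partial n=0$. Then $[\partial,\mathcal D_k]=\mathcal D_e$, $[\partial,\mathcal D_e]=\mathcal D_n$ and $[\partial,\mathcal D_n]=0$.

Put $\theta_j=\partial^j\theta$. The Raychaudhuri equation and its first and third $\partial$-derivatives are

$$
\mathcal D_k\theta+\theta^2+P_{kk}=0, \tag{14a}
$$

$$
\mathcal D_k\theta_1+\mathcal D_e\theta+2\theta\theta_1+2P_{ke}=0, \tag{14b}
$$

$$
\mathcal D_k\theta_3+2\theta\theta_3+3\big(\mathcal D_e\theta_2+\mathcal D_n\theta_1+2\theta_1\theta_2+2P_{en}\big)=0. \tag{14c}
$$

**Behaviour at the vertex.** The Jacobi equation gives $\theta=1/s-sP_{kk}/3+O(s^2)$. By (H), $Q=\nabla\nabla z/z$ is analytic. The geodesic equation $\ddot z=zQ_{kk}$ then gives $k(z)/z=1/s+sQ_{kk}/3+O(s^2)$.

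At $z=0$, the Riccati equation for the distance function $z$ reads $Q_{kk}=-g(R(k,\nabla z)\nabla z,k)$. By (13), this is $P_{kk}+Q_{kk}=2P(k,\nabla z)\,k(z)$. Therefore

$$
\theta=\frac{k(z)}{z}-\frac23\,z\,P(k,\nabla z)+O(z^2), \tag{15}
$$

with a holomorphic remainder. In particular, $\theta_1=e(z)/z+O(z)$ and $\theta_3=O(z^2)$.

**The condition imposed by the pole.** Near a point of $C_y$, let $u$ solve $(\nabla u)^2=0$ and vanish simply on $C_y$. Put $k=\nabla u$ and $\Theta=\nabla^2u$, so that $\Theta=\theta$ on $C_y$.

Write $\psi=a/u+\text{regular}$. The double pole of $L\psi$ gives $k(\ln a)=-\Theta/2$ on $C_y$, and we extend $a$ off the cone by the same equation. The simple pole then gives $La=0$ on $C_y$.

Choose a frame that is parallel along $k$, and define $\nu,\chi,\mu$ by

$$
\nabla_ak_b=\Theta e_ae_b+\nu(e_ak_b+k_ae_b)+\chi k_ak_b,\qquad \nabla_ee=\Theta n+\mu k. \tag{16}
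$$

Then $\nabla_en=\mu e-\nu n$, and $\nabla_ne=-\nu n$ modulo $k$. The Ricci identity for $k$, in the planes $(k,e)$ and $(n,e)$, gives

$$
\begin{aligned}k(\nu)&=P_{ke}-\Theta\nu,\\ n(\Theta)+\chi\Theta&=\nu^2-e(\nu)-\mu\Theta+P_{ee}-P_{kn}.\end{aligned} \tag{17}
$$

Equation (16) and the homogeneity of $\theta$ also give, along $C_y$,

$$
e(\theta)=\mathcal D_e\theta+\theta\theta_1+\nu\theta,\qquad e(\theta_1)=\mathcal D_e\theta_1+\theta\theta_2+\mu\theta. \tag{18}
$$

Expanding the Laplacian in the frame and using the transport equation for $a$, we get

$$
\frac{\nabla^2a}{a}=e(e\ln a)+(e\ln a)^2-2\nu\,e\ln a+n(\Theta)+\chi\Theta+\tfrac12\mu\Theta .
$$

Set $\zeta=e(\ln a)-\nu$. With (17) and $R/8=P_{ee}/2-P_{kn}$, the condition $La=0$ becomes

$$
\sigma=2e(\zeta)+2\zeta^2-\mu\theta+P_{ee}. \tag{19}
$$

Next we determine $\zeta$. From $[k,e]=-\theta e-\nu k$ and Eqs. (17) and (18),

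$$
k(\zeta)=-\tfrac12\mathcal D_e\theta-\tfrac12\theta\theta_1-\theta\zeta-P_{ke}.
$$

Combining this with (14b) gives $k(\zeta-\theta_1/2)=-\theta(\zeta-\theta_1/2)$. So along each generator, $\zeta-\theta_1/2$ either vanishes or diverges as $1/s$ at the vertex.

Rescaling $u$ shifts $e(\ln a)$ and $\nu$ equally, so we may compute $\zeta$ with $\bar d^{\,2}$ in place of $u$. The residue is then $\sqrt NB$. Also $\nu=O(s)$, because $\nabla\bar d^{\,2}=2sk$ and $\nabla\nabla\bar d^{\,2}=2g+O(s^2)$. Thus $\zeta=e(z)/(2z)+O(1)$. By (15), $\zeta-\theta_1/2$ is bounded, and so it vanishes.

Equations (18) and (19) now give, for every admissible frame,

$$
\sigma=\mathcal D_e\theta_1+\theta\theta_2+\tfrac12\theta_1^2+P_{ee}. \tag{20}
$$

**Linearity of the expansion.** The left side of (20) does not depend on the frame. Applying $\partial$ shows that the bracket in (14c) equals $-\theta\theta_3$. Hence $\mathcal D_k\theta_3=\theta\theta_3$.

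A non-zero solution of this equation behaves as a non-zero multiple of $s$ at the vertex, whereas $\theta_3=O(s^2)$. Therefore $\theta_3=0$. This means that $\theta$ is quadratic in $t$ along $k+te+t^2n/2$, so $\theta=-\omega(k)$ for a one-form $\omega$. The construction is canonical and commutes with complex conjugation. So $\omega$ is real and is defined on a collar of $H$.

Equation (14a) now fixes the trace-free symmetric part of $\nabla\omega$, and (20) fixes its trace. With $f=\operatorname{curl}\omega$,

$$
\nabla_a\omega_b=P_{ab}+\omega_a\omega_b-\big(\tfrac12|\omega|^2+\sigma\big)g_{ab}+\tfrac12\epsilon_{abc}f^c . \tag{21}
$$

This is the Einstein-Weyl equation, whose relation to families of null surfaces goes back to Cartan [17]. It is invariant under $g\to e^{2\phi}g$, $\omega\to\omega-d\phi$. Importantly, $\sigma$ in (21) is the function in (3), which is known on all of $M$.

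From $w=\sqrt N$ we have $\sigma=-1/(2z^2)+O(1)$. By (15), $\omega+dz/z$ is analytic and $O(z)$. We call $g=-2\sigma\bar g$ the *collar gauge*. It is asymptotically hyperbolic, and in it

$$
\sigma=-\tfrac12,\qquad |\nabla^j\omega|=O(z^2)\quad (j\geq0). \tag{22}
$$

### D. Continuation from the horizon to infinity

Equation (21) is nonlinear, so its solution might blow up or become multivalued away from $H$. We now exclude both possibilities.

The equation prolongs to a closed system, as in Ref. [18]. Let $Y_{ab}=2\epsilon_a{}^{cd}\nabla_cP_{db}$, which is symmetric and trace-free. Commuting derivatives in (21), and using (13), gives

$$
\nabla_af_b=2\omega_af_b+\omega_bf_a-(\omega\cdot f)g_{ab}+Y_{ab}-2\epsilon_{abc}(\nabla^c\sigma-2\sigma\omega^c). \tag{23}
$$

Its antisymmetric part is $\operatorname{curl}f=\omega\times f-4(\nabla\sigma-2\sigma\omega)$. Taking the divergence and using the trace of (21), we find

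$$
\tfrac14|f|^2=\nabla^2\sigma-3\,\omega\cdot\nabla\sigma+3\sigma|\omega|^2+6\sigma^2-\tfrac12\sigma R . \tag{24}
$$

In particular, $|f|\le C(1+|\omega|)$ on compact sets.

Equations (21) and (23) determine all first derivatives of $(\omega,f)$. Integrating them along rays extends a local solution analytically to a ball, whose size depends only on a bound for $\omega$ at its centre. So continuation along a path can fail only where $|\omega|\to\infty$.

**No blow-up.** Use paths that are piecewise straight in analytic charts. Suppose that continuation first fails at a point, which we take as the origin $x=0$. Choose an analytic gauge, and make a linear change of coordinates so that $g_{ab}(0)=\delta_{ab}$.

The form $X=\omega/|\omega|^2$ tends to zero along the last segment. By (21) and (24),

$$
\partial_aX_b=-\tfrac12\delta_{ab}+O(|X|+|x|).
$$

Gronwall's inequality gives $X=-x/2+O(|x|^2)$ on the segment. The same estimate then holds along the arcs $|x|=\text{const}$ that leave the segment. The solution thus extends to an open cone with vertex $0$, on which

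$$
\omega=-\frac{2x}{|x|^2}+O(1),\qquad f=O(|x|^{-1}). \tag{25}
$$

Let $m\geq0$ be the largest integer for which $\sigma=O(|x|^m)$ and $Y=O(|x|^{m-1})$. It is finite, since $\sigma$ is analytic on $M$ and non-zero near $H$. Let $\sigma_m$ and $Y_{m-1}$ be the corresponding Taylor terms, with $Y_{-1}=0$. They are not both zero.

Contracting (23) with $x^a$ and using (25) gives

$$
(x\cdot\partial+4)f_b=x^a(Y_{m-1})_{ab}-2\epsilon_{abc}x^a\partial^c\sigma_m+O\big(|x||f|+|x|^{m+1}\big).
$$

Since $|x|^4f\to0$, integration along rays yields

$$
f=f_m+O(|x|^{m+1}), \tag{26}
$$

where $f_m$ is a homogeneous polynomial of degree $m$.

Let $\nabla_0^2$ be the flat Laplacian. On homogeneous polynomials of degree $n$, the operator $|x|^2\nabla_0^2$ has the eigenvalues $2j(2n-2j+1)\ge0$, with $0\le j\le n/2$. Adding a positive constant therefore makes it injective.

By (26), the left side of (24) does not contribute at order $|x|^{m-2}$. At that order we get

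$$
(|x|^2\nabla_0^2+6m+12)\,\sigma_m=0 ,
$$

so $\sigma_m=0$.

Now rescale $x\to\varepsilon x$ in (23) and let $\varepsilon\to0$. The limit is the flat version of (23), with $f=f_m$, $\omega=-2x/|x|^2$, $Y=Y_{m-1}$ and $\sigma=0$. Its antisymmetric part says that the one-form $|x|^2f_m$ is closed. Hence

$$
|x|^2f_m=\frac{d(|x|^2\pi)}{m+3},\qquad \pi\equiv x\cdot f_m .
$$

Its trace says that $\operatorname{div}f_m=0$, which becomes $(|x|^2\nabla_0^2+2m+4)\pi=0$. So $\pi=0$ and $f_m=0$, and then $Y_{m-1}=0$. This contradicts the choice of $m$. The solution therefore continues along every such path in $M$.

**No monodromy.** We use a simple decay estimate. Along a $z$-line, with arc length $s=-\ln z+O(1)$, suppose that

$$
\nabla_a\xi_b=\tfrac12\epsilon_{abc}\,\tilde\xi^c,\qquad \nabla_a\tilde\xi_b=-2\epsilon_{abc}\,\xi^c, \tag{27}
$$

up to errors $o(1)(|\xi|+|\tilde\xi|)$. Then $\mathcal E=|\xi|^2+|\tilde\xi|^2/4$ obeys $|d\mathcal E/ds|\le(2+o(1))\mathcal E$. Consequently, *if $\mathcal E=O(z^3)$, then $\mathcal E=0$.*

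Continue our solution along any path into the collar of any component of $H$, and then down a $z$-line. In the collar gauge, Eq. (24) reads

$$
|f|^2+6|\omega|^2=R+6 .
$$

The right side does not depend on the solution, and it is $O(z^4)$ by (22). So both the continued solution and the solution of Sec. III C have $|\omega|+|f|=O(z^2)$.

By (21) and (23), their difference obeys (27), and it therefore vanishes. Thus $\omega$ is single-valued on $M$, and satisfies (22) at every component of the horizon.

### E. The form of the metric

We now adapt Tod's argument for compact Einstein-Weyl spaces [19], which uses Gauduchon's gauge [20]. Rigidity of this kind for asymptotically hyperbolic spaces was proposed by LeBrun (see Ref. [21]).

Choose a smooth gauge on $M$ that agrees with the collar gauge near $H$. We use the following known result [22]. On an asymptotically hyperbolic three-manifold, $\nabla^2:C^{2,\alpha}_\beta\to C^{0,\alpha}_\beta$ is an isomorphism for $0<\beta<2$, where these are the Hölder spaces of functions decaying as $z^\beta$. Fix $\beta=3/2$, and consider the mutually adjoint operators

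$$
\mathcal Pv=\operatorname{div}(\nabla v-v\omega),\qquad \mathcal P^*v=\nabla^2v+\omega\cdot\nabla v .
$$

By (22), both are compact perturbations of $\nabla^2$, and so have index zero. The maximum principle makes $\mathcal P^*$ injective, hence invertible.

The surface $z=\varepsilon$ has area $O(\varepsilon^{-2})$. The boundary term in Green's identity between two functions in $C^{2,\alpha}_\beta$ is therefore $O(\varepsilon^{2\beta-2})$, which tends to zero. So the kernel of $\mathcal P$ is orthogonal to the range of $\mathcal P^*$, and $\mathcal P$ is invertible too.

Solve $\mathcal Pv=\operatorname{div}\omega$, and put $\varphi=1+v$. Then $\mathcal P\varphi=0$. On the compact region bounded by $z=\varepsilon$, the Dirichlet Green function of $-\mathcal P$ is the transpose of that of $-\mathcal P^*$, and is thus positive. Since $\varphi>0$ near $H$, it follows that $\varphi>0$ everywhere.

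Replace $g$ by $\varphi^2g$, and $\omega$ by $\omega-d\ln\varphi$. In this gauge $\operatorname{div}\omega=0$, and $\omega$, $\nabla\omega$ and $P+g/2$ are all $O(z^\beta)$. The tensor $T=P-(\operatorname{tr}P+1)g$ is divergence-free and $O(z^\beta)$. Contracting (21) with the trace-free tensor $\nabla^{(a}\omega^{b)}$ gives

$$
\big|\nabla_{(a}\omega_{b)}\big|^2=\nabla^a\big(T_{ab}\,\omega^b+\tfrac12|\omega|^2\omega_a\big). \tag{28}
$$

The flux through $z=\varepsilon$ is $O(\varepsilon^{2\beta-2})$. Integrating over $M$ shows that $\omega$ is a Killing field.

The sectional curvatures tend to $-1$ at $H$. Hence Killing's equation, together with the usual expression for the second derivatives of a Killing field, shows that $(\omega,f)$ obeys (27). As $\mathcal E=O(z^3)$, the Killing field vanishes near $H$, and so everywhere.

Equation (21) is now $P=\sigma g$. By the Bianchi identity $\sigma$ is constant, and its value at $H$ is $-1/2$. So $(M,g)$ is a complete hyperbolic manifold, and $L=\nabla^2+1$.

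In case (b), $M$ is simply connected, so $M=\mathbb H^3$. In case (a), suppose that a point of $M$ has two distinct lifts $x',x''\in\mathbb H^3$. The lift of $G$ is a positive solution with poles at both points. The maximum principle on large balls bounds it below by $G_0(\cdot,x')+G_0(\cdot,x'')$. Hence

$$
W(x',x')\ge G_0(x',x'')>0,
$$

which contradicts $W=0$. So $M=\mathbb H^3$ in this case too.

Finally, Eq. (7) gives $w\propto1/\sinh\eta$, where $\eta$ is the distance from $i$. Thus $\gamma$ has the form (5), and setting $h=\Delta_b/N^2$ gives (1).

*Therefore, a static BH satisfying (H) and (I) has vanishing scalar Love tensors if and only if its exterior is the region outside the larger root $r_+$ of $\Delta_b$ in the metric (1), with $c_2^2>4c_3$. If the exterior is simply connected and the horizon is connected, it suffices that the Love tensors vanish for all sufficiently large $\ell$.*

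We add a few remarks on this result.

(i) Every such BH has the ladder operators (4). Any other hidden symmetry that forces the scalar Love tensors to vanish, of whatever form or differential order, can occur within this class only on the metrics (1).

(ii) The surface gravity of (1) is $\Delta_b'(r_+)/2h$, so $h$ is constant on the horizon. The horizon is therefore a single round sphere. In our class, a distorted horizon, a horizon of another topology, or a system of several BHs always has a non-zero Love tensor.

(iii) The function $h$ is not otherwise constrained, beyond regularity, because a static scalar sees only $\gamma$. The metric $\gamma$ is forced to be spherical, but the spacetime need not be.

(iv) Non-degeneracy of the horizon cannot be dropped. For the Majumdar-Papapetrou solutions $\gamma$ is flat, so $W=0$ for any number of extremal BHs.

(v) The function $W$ is the regular part of the self-field of a static scalar charge. It vanishes near one point of the exterior if and only if the metric is (1). This gives a converse, at the level of the full regular field, to the vanishing of the static scalar self-force on Schwarzschild [23].

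## IV. Conclusion and Discussions

Ladder symmetry was found as a property of a separated radial equation, and its converse had been studied in that same setting. We have shown that, for static BHs, separability follows from the absence of tidal response. The Love tensors at infinity control a logarithm in the Green function at the horizon. Its absence gives the Einstein-Weyl equation, and global regularity then leaves only hyperbolic space, which is the geometry behind the ladder. The argument is non-perturbative and is independent of the theory of gravity.

The result has limits. It concerns a test scalar field on an analytic background. Without spherical symmetry, condition (I) is an assumption, which we use to define the Love tensors; we have not treated non-spherical backgrounds with logarithmic running. Rotating BHs are also not covered, since their static wave operator changes type at the ergosurface. The Einstein-Weyl description of Kerr in Ref. [10] suggests that a similar uniqueness theorem may hold for them, and this remains open.

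## References

[1] T. Binnington and E. Poisson, Phys. Rev. D **80**, 084018 (2009).

[2] T. Damour and A. Nagar, Phys. Rev. D **80**, 084035 (2009).

[3] B. Kol and M. Smolkin, JHEP **02** (2012) 010.

[4] L. Hui, A. Joyce, R. Penco, L. Santoni and A. R. Solomon, arXiv:2105.01069.

[5] C. Sharma, R. Ghosh and S. Sarkar, arXiv:2401.00703.

[6] C. Sharma, S. Roy and S. Sarkar, arXiv:2511.09670.

[7] S. Garcia-Saenz and H. Lin, arXiv:2512.19111.

[8] R. Ghosh, R. P. Bhatt, S. Chakraborty and S. Bose, arXiv:2604.06249.

[9] W. Israel, Phys. Rev. **164**, 1776 (1967).

[10] A. Goodenbour and L. J. Mason, arXiv:2612.00228.

[11] M. F. Atiyah, Adv. Math. Suppl. Stud. **7A**, 129 (1981).

[12] P. E. Jones and K. P. Tod, Class. Quantum Grav. **2**, 565 (1985).

[13] R. Geroch, J. Math. Phys. **11**, 2580 (1970).

[14] J. Hadamard, *Lectures on Cauchy's Problem in Linear Partial Differential Equations* (Yale University Press, 1923).

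[15] M. Casals, E. Poisson and I. Vega, arXiv:1206.3772.

[16] V. De Luca, A. Garoffolo, J. Khoury and M. Trodden, arXiv:2407.07156.

[17] É. Cartan, Ann. Sci. École Norm. Sup. **60**, 1 (1943).

[18] M. G. Eastwood and K. P. Tod, Ann. Global Anal. Geom. **18**, 1 (2000).

[19] K. P. Tod, J. London Math. Soc. **45**, 341 (1992).

[20] P. Gauduchon, Math. Ann. **267**, 495 (1984).

[21] A. Borówka, arXiv:1312.0122.

[22] C. R. Graham and J. M. Lee, Adv. Math. **87**, 186 (1991); J. M. Lee, Mem. Amer. Math. Soc. **183**, no. 864 (2006).

[23] A. G. Wiseman, Phys. Rev. D **61**, 084014 (2000).
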